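\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\catK}{\mathscr{K}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Res}{\on{Res}}
\newcommand{\tr}{\on{tr}}
\newcommand{\reg}{\on{reg}}
\newcommand{\cone}{\on{cone}}
\newcommand{\open}{\on{open}}
\newcommand{\Spc}{\on{Spc}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\HH}{\on{H}}
\newcommand{\tH}{\HH^{\bullet\bullet}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\Weyl}[2]{{#1}/\!\!/{#2}}

\newtheorem{theorem}{Theorem}[section]
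\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The regularity of permutation twisted cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller conjectured that the permutation twisted cohomology ring of a $p$-group is Noetherian, and G\'omez--Miller recently proved this. We show that its Castelnuovo--Mumford regularity equals the sectional rank $r$ of the group, with the single exception of $C_2$. Consequently the ring is generated in total twist at most $r$, with relations in total twist at most $2r$. Both bounds are sharp at every prime. The results extend to all finite groups over fields of characteristic $p$. They come from a vanishing theorem: on the Balmer spectrum of permutation modules, an effective endotrivial has no higher sheaf cohomology, and its sheaf-theoretic global sections are exactly its twisted cohomology classes.
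\end{abstract}

\maketitle
Throughout, $G$ is a finite group and $k$ is a field of characteristic $p>0$.

\section*{Introduction}

The tensor unit of $\catK(G)=\on{K}_b(\mathsf{perm}(kG)^\natural)$ has no graded endomorphisms other than scalars. The geometry of this category must therefore be read from the sections of other invertible objects, the \emph{endotrivial complexes}. Balmer--Gallauer \cite{BG25} did this for elementary abelian groups. For a $p$-group $G$, Miller \cite{Mil25} took the distinct endotrivials $L_1,\dots,L_m$ given by the spheres of the nontrivial irreducible real representations, and defined $\tH(G)$ to be the ring
\[
A_G=\bigoplus_{q\in\N^m}\bigoplus_{s\in\Z}\Hom_{\catK(G)}\big(k,\,L_1^{\otimes q_1}\otimes\dots\otimes L_m^{\otimes q_m}[s]\big).
\]
He proved that the comparison map $\Spc(\catK(G))\to\Spec^h(\tH(G))$ is injective with dense image. If $\tH(G)$ is Noetherian, he showed that the map is an open immersion and that $\Spc(\catK(G))$ is a Dirac scheme \cite[Theorems C and D]{Mil25}. He verified Noetherianity for Dedekind groups and for $D_8$, and conjectured it in general.

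G\'omez--Miller \cite[Theorem B]{GM26} have since proved the conjecture, for all finite groups and all Noetherian coefficient rings. They also identified $\Spc(\catK(G))$ with $\on{Proj}$ of the \emph{reduced} twisted cohomology ring, in which one twists only by the sphere of the doubled regular representation \cite[Theorem A]{GM26}.

Finite generation does not tell us where to look for generators and relations. Call $|q|=q_1+\dots+q_m$ the \emph{weight} of the twist $q$. Generators of weight one suffice for elementary abelian groups \cite{BG25} and for $D_8$, but not for $C_4\times C_2$ \cite[Section 7]{Mil25}. Hausmann--Schwede \cite{HS} found the relations for elementary abelian $2$-groups. We know of no earlier bound valid for all $p$-groups. In this paper we find the optimal bound in terms of the rank.

\subsection*{Regularity and the sectional rank}
We allow $G$ to be any finite group and $L_1,\dots,L_m$ to be any \emph{effective system}, that is, any list of effective orientable endotrivials, suitably shifted (Definition \ref{def:system}). Spheres of complex representations are examples, and so are spheres of real representations if $p=2$. Let $r$ be the \emph{sectional $p$-rank} of $G$, the largest integer such that $C_p^r$ is a subquotient of $G$. Regularity is always taken with respect to weight.

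\begin{mainthm}[Theorems \ref{thm:main} and \ref{thm:lower}, Corollary \ref{cor:exact}]\label{A}
For every effective system, $\reg A_G\le r$. Equality holds for the reduced twisted cohomology ring of every finite group. For every $p$-group $G\ne C_2$,
\[\reg\tH(G)=r.\]
\end{mainthm}

This is a twisted counterpart of Symonds' theorem $\reg\HH^\bullet(G;k)=0$ \cite{Sym10}, which was conjectured by Benson \cite{Ben04}. As in that setting, it bounds a presentation. The bounds do not depend on the order of $G$ or on the number and length of the $L_i$.

\begin{mainthm}[Corollaries \ref{cor:bounds} and \ref{cor:regular}, Theorem \ref{thm:sharp}]\label{B}
Suppose that $p$ divides $|G|$.
\begin{enumerate}
\item The algebra $A_G$ has a presentation with generators of weight at most $r$ and relations of weight at most $2r$.
\item If $G$ is a $p$-group, then $\tH(G)$ is generated by sections of spheres $S^V$, where $V$ is a subrepresentation of $\R G$ with at most $r$ irreducible summands.
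\item For every $p$ and every $r\ge2$, both bounds in \textup{(a)} are attained by $\tH(C_{p^2}\times C_p^{r-1})$.
\end{enumerate}
\end{mainthm}

\subsection*{A vanishing theorem on the spectrum}
The comparison map recovers the Dirac scheme $\Spc(\catK(G))$ from twisted cohomology. We show that, conversely, the Dirac scheme and its line bundles recover twisted cohomology in every twist, nilpotents included. For $D\in\catK(G)$, let $\calH^\bullet(D)$ be the sheaf associated to $U\mapsto\Hom^\bullet_{\catK(G)|_U}(k,D)$. Thus $\calH^\bullet(k)$ is the structure sheaf.

\begin{mainthm}[Theorem \ref{thm:sheaf}]\label{C}
Let $D$ be an effective endotrivial, or the reduced cellular chain complex of a finite pointed $G$-CW-complex. Then
\[
\HH^j\big(\Spc(\catK(G)),\calH^\bullet(D)\big)=
\begin{cases}\Hom^\bullet_{\catK(G)}(k,D)&\text{if }j=0,\\0&\text{if }j>0.\end{cases}
\]
\end{mainthm}

Finite generation gives such a statement only after a sufficiently large twist. Having it in all twists also yields a numerical consequence.

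\begin{mainthm}[Corollary \ref{cor:hilbert}]\label{D}
The function $q\mapsto\dim_k(A_G)_q$ agrees on all of $\N^m$ with a polynomial of degree at most $r$.
\end{mainthm}

For a $p$-group, this function counts the indecomposable permutation modules occurring in the indecomposable endotrivial of twist $q$, by \cite[Theorem E]{Mil25}.

\subsection*{Ingredients}
Kriz \cite[Theorem 7]{Kri20} observed that the mod $p$ Bredon homology of a $p$-group action splits according to isotropy. The free summand turns out to be a natural retract of hypercohomology. This lets us bring in the two tools of Symonds' proof, namely Quillen's flag manifold \cite{Qui71} and Duflot's filtration \cite{Duf83}. We need the latter for arbitrary complexes, and there we follow an idea of Allday--Franz--Puppe \cite{AFP14,AFP21}. Symonds passes to a direct summand of the cohomology of the flag bundle. In the twisted setting we use an infinite resolution by flag bundles instead. The elementary abelian case takes place on a subscheme of a product of projective lines; see \cite{AB16,CL26} for related varieties and vanishing results. The lower bound in Theorem \ref{A}, like Benson's, comes from a local cohomology spectral sequence. We use \cite{GM26} only to pass from local cohomology to the sheaf cohomology of Theorem \ref{C}.

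\subsection*{Open questions}
Theorem \ref{A} is exact for each group, whereas Theorem \ref{B} is sharp only among all groups of a given sectional rank. Which $p$-groups have $\tH(G)$ generated in weight one? Our arguments also rely on $p=0$ in $k$, and we claim no bound for the integral rings of \cite{GM26}.

\subsection*{Organization}
Section 1 fixes the framework. Section 2 isolates the free part of twisted cohomology. Section 3 treats it for elementary abelian groups, and Section 4 for all $p$-groups. Section 5 deduces the vanishing theorem and the upper bounds. Section 6 proves sharpness.

\subsection*{Notation}
We write $\Weyl GH=N_G(H)/H$, and $P$ is a Sylow $p$-subgroup of $G$. Note that $r$ is the largest $p$-rank of a group $\Weyl GH$ with $H$ a $p$-subgroup. Homology and cohomology have coefficients in $k$. A \emph{$G$-complex} is a finite pointed $G$-CW-complex, and maps of $G$-complexes are cellular. We use the same symbol for a $G$-complex and its reduced cellular chain complex, so that $S^0=k$ and $Y\wedge Y'=Y\otimes Y'$. Compact smooth $G$-manifolds are given equivariant cell structures by \cite{Ill78}. The words \emph{degree} and \emph{shift} refer to the homological grading, and subscripts $q$ refer to the twist.

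\section{Preliminaries: Twisted cohomology and local cohomology}

\subsection{Effective systems}
The \emph{sections} of $D\in\catK(G)$ form the graded vector space
\[\Gamma_G(D)=\bigoplus_{s}\Hom_{\catK(G)}(k,D[-s])=\HH_\bullet(D^G).\]
For a $p$-subgroup $H$, let $\Psi^H\colon\catK(G)\to\catK(\Weyl GH)$ be the modular fixed points functor, and let $\F^H$ be its composite with restriction to the trivial group. These are tt-functors, and the $\F^H$ jointly detect zero objects \cite[Proposition 2.7, Theorem 2.11]{BG25}. For a $G$-complex $Y$ we have $\Psi^H(Y)=Y^H$. On sections, $\Psi^H$ deletes from an invariant cycle all cells outside $Y^H$.

If $L$ is endotrivial, then $\F^H(L)$ has one-dimensional homology, in a degree $h_L(H)$. One calls $L$ \emph{effective} if $h_L(K)\ge h_L(H)$ whenever $K\le H$. We call $L$ \emph{orientable} if every $\Weyl GH$ acts trivially on the homology of $\Psi^H(L)$. This is automatic for $p$-groups. Over a $p$-group, $h_L$ determines $L$, and every effective $L$ with $h_L\ge0$ is isomorphic to a representation sphere $S^V$, with $h_L(H)=\dim V^H$; see \cite[Sections 2 and 3]{Mil25}. For odd $p$, the values of $h_L$ all have the same parity.

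\begin{definition}\label{def:system}
An \emph{effective system} is a list $L_1,\dots,L_m$ of effective orientable endotrivials, shifted so that each $h_{L_i}$ is non-negative, and even if $p$ is odd. For $q\in\Z^m$ put $L^q=\bigotimes_iL_i^{\otimes q_i}$, and set
\[A_G(D)=\bigoplus_{q\in\N^m}\Gamma_G(D\otimes L^q),\qquad A_G=A_G(k).\]
An object $D$ is \emph{cellular} if $\Res^G_PD$ is isomorphic to a shift of a $P$-complex.
\end{definition}

All effective endotrivials are cellular. The symmetry of $L_i\otimes L_i$ is the scalar $(-1)^{h_{L_i}(1)}=1$. Hence $A_G$ is graded-commutative, with signs depending only on degree.

\begin{definition}
A finite family $\Sigma_i$ of homogeneous sections of $L_i$, of even degree if $p$ is odd, is \emph{base-point free} if for every $p$-subgroup $H$ some $f\in\Sigma_i$ has $\F^H(f)\ne0$.
\end{definition}

The forerunners of \cite{Mil25,GM26} form such a family; see Corollary \ref{cor:forerunners}. Fix a base-point free family $\Sigma_i$ for each $i$. Applying the functors $\F^H$ shows that
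\begin{equation}\label{eq:koszul}
\bigotimes_{f\in\Sigma_i}\cone(f^{\otimes n})=0\qquad(n\ge1).
\end{equation}
Let $\calS$ be the polynomial ring on $\Sigma_1\sqcup\dots\sqcup\Sigma_m$, graded by degree and twist. Let $\m_i$ be the ideal generated by $\Sigma_i$, and let $\m=\sum_i\m_i$.

Restriction and $\Psi^H$ preserve effective systems and base-point free families, because $\Psi^{K/H}\Psi^H$ is a restriction of $\Psi^K$ for $H\trianglelefteq K$. We always equip subgroups and Weyl groups with these induced data. Restriction, transfer and $\Psi^H$ are then $\calS$-linear.

\subsection{Good modules}
The local cohomology $\HH^\bullet_{\m_i}(M)$ of a graded $\calS$-module $M$ is computed by $\check C_i\otimes_\calS M$, where $\check C_i=\bigotimes_{f\in\Sigma_i}(\calS\to\calS[f^{-1}])$. Similarly, $\check C_1\otimes_\calS\dots\otimes_\calS\check C_m\otimes_\calS M$ computes $\HH^\bullet_\m(M)$. If $M$ is finitely generated, then $\HH^j_\m(M)=0$ for $j>\dim M$, and by the theorem of Eisenbud--Goto \cite[Section 4.3]{BH98},
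\begin{equation}\label{eq:reg}
\begin{aligned}
\reg M&:=\max\{|q|+j\mid \HH^j_\m(M)_q\ne0\}\\
&\phantom{:}=\max\{|q|-j\mid \on{Tor}^\calS_j(M,k)_q\ne0\}.
\end{aligned}
\end{equation}
Once $A_G$ is known to be finite over $\calS$, the first expression shows that $\reg A_G$ does not depend on the $\Sigma_i$.

\begin{definition}
A graded $\calS$-module $M$ with twists in $\N^m$ is \emph{$e$-good} if it is finitely generated, has Krull dimension at most $e+m$, and satisfies
\[\HH^\bullet_{\m_i}(M)_q=0\qquad\text{for all $i$ and all $q$ with }q_i\ge0.\]
\end{definition}

\begin{lemma}\label{lem:good}
The following hold.
\begin{enumerate}
\item Shifts, direct summands and extensions of $e$-good modules are $e$-good.
\item If $\cdots\to M_1\to M_0\to M\to0$ is exact and all $M_n$ are $e$-good, then $M$ is $e$-good.
\item If $M$ is $e$-good, then $\reg M\le e$.
\end{enumerate}
\end{lemma}
\begin{proof}
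Part (a) is clear. In (b), $M$ inherits finite generation and the dimension bound from $M_0$. Let $K_n$ be the image of $M_n\to M_{n-1}$. For $q_i\ge0$, the long exact sequences give $\HH^j_{\m_i}(M)_q\cong\HH^{j+n}_{\m_i}(K_n)_q$, which is zero once $j+n>|\Sigma_i|$.

For (c), the part of $\check C_i\otimes M$ with $q_i\ge0$ is exact. It stays exact after inverting variables outside $\Sigma_i$, since these preserve $q_i$. So $\HH^j_\m(M)_q\ne0$ forces $q_i\le-1$ for every $i$. It also forces $j\le e+m$, whence $|q|+j\le e$.
\end{proof}

\section{The free part of twisted cohomology}

\subsection{Splitting by isotropy}
In this subsection $G$ is a $p$-group. For $D\in\catK(G)$ put
\[\Gamma^\fr_G(D)=\HH_\bullet(\tr_1^GD),\qquad B_G(D)=\bigoplus_s\Hom_{\on{D}_b(kG)}(k,D[-s]).\]
These are homological functors, with natural maps $\Gamma_G^\fr\to\Gamma_G\to B_G$. The \emph{free part} of twisted cohomology is the $\calS$-module
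\[F_G(D)=\bigoplus_{q\in\N^m}\Gamma^\fr_G(D\otimes L^q).\]
The decomposition in the next proposition is the one found by Kriz \cite{Kri20}.

\begin{prop}\label{prop:split}
Let $Y$ be a $G$-complex.
\begin{enumerate}
\item There is a natural decomposition $\Gamma_G(Y)=\bigoplus_{(H)}\Gamma^{(H)}_G(Y)$ over conjugacy classes of subgroups, with $\Gamma_G^{(1)}=\Gamma_G^\fr$. The map $\Psi^K$ kills $\Gamma_G^{(H)}(Y)$ unless $K$ is subconjugate to $H$, and $\Psi^H$ maps it isomorphically onto $\Gamma^\fr_{\Weyl GH}(Y^H)$.
\item The map $\Gamma^\fr_G(Y)\to B_G(Y)$ has a retraction which is natural in $Y$ and commutes with the connecting maps of pairs.
\end{enumerate}
\end{prop}
\begin{proof}
The invariant chains have a basis of orbit sums $\tr^G_{G_\sigma}\sigma$ of cells. If a cell $\tau$ occurs in the boundary of $\sigma$, or in its image under a cellular $G$-map, then $G_\sigma\le G_\tau$ and
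\[\tr^G_{G_\sigma}\tau=[G_\tau:G_\sigma]\tr^G_{G_\tau}\tau.\]
This vanishes unless $G_\tau=G_\sigma$. So the complex of invariant chains splits naturally by orbit type, and the free summand is the image of $\tr_1^G$. An orbit of type $G/H$ has $K$-fixed cells only if $K$ is subconjugate to $H$. Since normalizers grow in $p$-groups, the cells of $Y^H$ that are free for $\Weyl GH$ are those with $G$-stabilizer exactly $H$. Hence $\Psi^H$ maps the orbit sums of type $G/H$ bijectively to the free orbit sums of $Y^H$. This proves (a).

Let $Y'$ be obtained from $Y$ by collapsing all non-free cells. The composite $\Gamma^\fr_G(Y)\to B_G(Y)\to B_G(Y')$ equals
\[\Gamma^\fr_G(Y)\xrightarrow{\ \sim\ }\Gamma^\fr_G(Y')=\Gamma_G(Y')\xrightarrow{\ \sim\ }B_G(Y').\]
The last map is bijective because $Y'$ is a bounded complex of free, hence injective, modules. All these maps are natural for pairs, which proves (b).
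\end{proof}

\begin{corollary}\label{cor:principle}
If a map of $G$-complexes induces zero, an injection or the identity on $B_G$, then it does so on $F_G$. If the spectral sequence of a filtered $G$-complex degenerates at the second page for $B_G$, then it does so for $F_G$.
\end{corollary}
\begin{proof}
Each $L^q$ with $q\in\N^m$ is a representation sphere, and is isomorphic in $\on{D}_b(kG)$ to a shift of $k$. By Proposition \ref{prop:split}(b), the homology theory $Y\mapsto F_G(Y)_q$ is therefore a retract of a shift of $B_G$.
\end{proof}

\begin{corollary}\label{cor:filtration}
The $\calS$-module $A_G(Y)$ has a finite filtration, beginning with $F_G(Y)$, whose quotients are the modules $F_{\Weyl GH}(Y^H)$, one for each conjugacy class of subgroups $H$.
\end{corollary}
\begin{proof}
Let $M_t$ be the intersection of the kernels of the $\calS$-linear maps $\Psi^K$ with $|K|>p^t$. By Proposition \ref{prop:split}(a), $M_t$ is in each twist the sum of the summands $\Gamma_G^{(H)}$ with $|H|\le p^t$. The maps $\Psi^H$ with $|H|=p^t$ then identify $M_t/M_{t-1}$ with the sum of the corresponding modules $F_{\Weyl GH}(Y^H)$.
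\end{proof}

\subsection{Lifting sections from Weyl groups}
Now let $G$ be any finite group.

\begin{lemma}\label{lem:lift}
Let $H$ be a $p$-subgroup, and choose $P\ge H$ so that $Q=\Weyl PH$ is a Sylow $p$-subgroup of $W=\Weyl GH$. Suppose that $\Res^G_PD$ is identified with a $P$-complex $Y$. Then
\[\Psi^H(\tr_P^Gx)=\tr_Q^W(\Psi^Hx)\qquad\text{for all }x\in\Gamma_P^{(H)}(Y).\]
\end{lemma}
\begin{proof}
Restrict $\tr^G_Px$ to $N_G(H)$ and expand it by the Mackey formula. The functor $\Psi^H$ kills the term indexed by $N_G(H)gP$ unless $H^g\le P$. In that case it sends the term to a transfer of a conjugate of $\Psi^{H^g}(x)$. By Proposition \ref{prop:split}(a), this is zero unless $H^g$ is $P$-conjugate to $H$, that is, unless $g\in N_G(H)P$. The remaining term is $\tr_Q^W(\Psi^Hx)$.
\end{proof}

For completeness we deduce the existence of forerunners; compare \cite[Theorem A]{Mil25} and \cite[Section 3]{GM26}.

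\begin{corollary}\label{cor:forerunners}
Let $L$ belong to an effective system. For each $p$-subgroup $K$ there is a section $f$ of $L$, of degree $h_L(K)$, with $\F^K(f)\ne0$.
\end{corollary}
\begin{proof}
Choose a $p$-subgroup $H\ge K$ maximal with $h_L(H)=h_L(K)$. Take $P,Q,W$ as in Lemma \ref{lem:lift}, and write $\Res^G_PL=S^V$. By maximality $Q$ acts faithfully on $V^H$, so the fundamental class of $S^{V^H}$ lies in $\Gamma^\fr_Q(S^{V^H})$. Let $x\in\Gamma_P^{(H)}(S^V)$ be its preimage, and put $f=\tr^G_Px$. By the lemma and orientability, $\F^H(f)$ is $[W:Q]$ times the fundamental class. Since $V^K=V^H$, we have $\F^K(f)=\F^H(f)\ne0$.
\end{proof}

\section{Elementary abelian groups}

Let $E$ be elementary abelian of rank $e$, and let $\calN$ be the set of its subgroups of index $p$. For $N\in\calN$, let $u_N$ be the sphere of an irreducible real representation with kernel $N$. It has a section $a_N$ of degree $0$, and a top-degree section $b_N$ which is a quasi-isomorphism. For odd $p$ it also has a section $c_N$ of degree $1$, with $c_N^2=0$. If $H\le N$, then $\F^H(a_N)=0$ and $\F^H(b_N)\ne0$. Otherwise $\F^H(a_N)\ne0$ and $\Psi^H(b_N)=0$. By \cite[Lemma 12.12]{BG25}, these sections generate the ring
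\[R=\tH(E)=\bigoplus_{n\in\N^\calN}\Gamma_E(u^n),\qquad u^n=\bigotimes_Nu_N^{\otimes n_N}.\]
Thus $R$ is finite over the polynomial ring $R'=k[a_N,b_N\mid N\in\calN]$, which is the multihomogeneous coordinate ring of $\Pi=(\mathbb P^1_k)^\calN$. The ideal $I=\bigoplus_n\Gamma^\fr_E(u^n)$ of $R$ defines a coherent sheaf $\calI$ on $\Pi$.

\begin{lemma}\label{lem:lines}
For all $n\in\N^\calN$ we have $\HH^0(\Pi,\calI(n))=I_n$, and $\HH^j(\Pi,\calI(n))=0$ for $j>0$.
\end{lemma}
\begin{proof}
Fix $N$, write $a=a_N$ and $b=b_N$, and let $\epsilon$ be their twist. Since $\cone(a)\otimes\cone(b)=0$, for each $n\ge0$ the maps
\[I_n\xrightarrow{(a,b)}I_{n+\epsilon}\oplus I_{n+\epsilon}\xrightarrow{(b,-a)}I_{n+2\epsilon}\]
fit into a long exact sequence. Multiplication by $b$ is injective on $I$, by Proposition \ref{prop:split}(b), because $b$ is a quasi-isomorphism. So the displayed Koszul complex is short exact. With the other coordinates of $n$ fixed, the minimal free resolution of $I$ over $k[a,b]$ therefore has all its generators in twists $n_N\le1$. The local cohomology of $k[a,b]$ lives in twists at most $-2$. It follows that
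\[0\to I\to I[a^{-1}]\oplus I[b^{-1}]\to I[(ab)^{-1}]\to0\]
is exact in twists with $n_N\ge0$. This remains true after inverting variables with other indices. Applying this for each $N$ in turn shows that the \v Cech complex of $\calI(n)$ for the product of the standard covers is a resolution of $I_n$.
\end{proof}

We also need a standard three-term relation; compare \cite{BG25,HS}.

\begin{lemma}\label{lem:relation}
Let $N_1,N_2,N_3\in\calN$ be distinct and contain a common subgroup of index $p^2$. Then $a_{N_1}b_{N_2}b_{N_3}$, $b_{N_1}a_{N_2}b_{N_3}$ and $b_{N_1}b_{N_2}a_{N_3}$ satisfy a linear relation with all coefficients nonzero.
\end{lemma}
\begin{proof}
By inflation we may assume $E=C_p^2$. The three monomials are killed by $\Psi^K$ for every $K\ne1$. So they lie in one component $I_n$, which embeds in $B_E(u^n)\cong\HH^\bullet(E)$. There they become nonzero multiples of the Euler classes of the three representations. These are degree one classes with kernels $N_1,N_2,N_3$ if $p=2$, and the Bocksteins of such classes if $p$ is odd. They are pairwise independent and span a plane.
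\end{proof}

\begin{prop}\label{prop:elab}
For any effective system on $E$ and any base-point free families $\Sigma_i$, the module $F_E(k)$ is $e$-good.
\end{prop}
\begin{proof}
Each $L_i$ is a shift of some $u^{n_i}$. So $F_E(k)_q=I_{n(q)}$ up to shift, where $n(q)=\sum_iq_in_i$. Let $R^{\mathrm{ev}}$ be the even part of $R$ if $p$ is odd, and $R$ itself if $p=2$. This finite commutative $R'$-algebra defines a scheme $X$ finite over $\Pi$. We regard $\calI$ as a coherent sheaf on $X$, and the members of $\Sigma_i$ as sections of $\calO_X(n_i)$.

We claim that the members of $\Sigma_i$ have no common zero. Modulo nilpotents, $R^{\mathrm{ev}}$ is a graded quotient of $R'$. Hence their common zero set is a closed subset of $\Pi$, cut out by polynomials that are homogeneous in degree as well as in twist. It is therefore stable under the action of $\mathbb G_m$ that scales all the $b_N$. If it is nonempty, it contains a fixed point $x$. At $x$, exactly one of $a_N,b_N$ vanishes for each $N$.

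View $\calN$ as the projective space of $\Hom(E,\F_p)$. By Lemma \ref{lem:relation}, the set $\{N\mid a_N(x)=0\}$ contains the line through any two of its points. So it equals $\{N\mid H\le N\}$ for some $H\le E$. After choosing bases for the homology of the $\F^H(u_N)$, the ring homomorphism $\F^H\colon R^{\mathrm{ev}}\to k$ is then evaluation at homogeneous coordinates of $x$. But some $f\in\Sigma_i$ has $\F^H(f)\ne0$. This contradiction proves the claim.

By the claim, the relative spectrum of $\bigoplus_q\calO_X(n(q))$ is a closed subscheme of $X\times\Spec\calS$, and so is proper over $\Spec\calS$. Hence $\bigoplus_q\HH^0(X,\calI(n(q)))$ is a finitely generated $\calS$-module. By Lemma \ref{lem:lines}, this module is $F_E(k)$. Next, $F_E(k)_q$ lies in non-negative degrees, so by Proposition \ref{prop:split}(b) it embeds in $\HH^{\le d}(E)$ with $d=h_{L^q}(1)$. Thus $\dim_kF_E(k)_q=O(|q|^e)$, and the Krull dimension is at most $e+m$.

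Finally, fix $i$ and $q\in\N^m$. Let $f$ be a product of $t\ge1$ members of $\Sigma_i$, and let $X_f$ be its nonvanishing locus. The inclusion $X_f\to X$ is affine, so
\[\HH^j(X_f,\calI(n(q)))=\varinjlim_l\HH^j\big(X,\calI(n(q)+ltn_i)\big).\]
By Lemma \ref{lem:lines}, this is $F_E(k)[f^{-1}]_q$ for $j=0$ and zero for $j>0$. The cover $\{X_f\}_{f\in\Sigma_i}$ therefore computes $\HH^\bullet(X,\calI(n(q)))$, which is $F_E(k)_q$ placed in $\HH^0$. This says that $(\check C_i\otimes F_E(k))_q$ is exact. If $q_j<0$ for some $j\ne i$, that complex is zero.
\end{proof}

\section{Descent along the flag manifold}

In this section $G$ is a $p$-group. Embed $G$ in a unitary group $U$. Let $T\le U$ be the group of diagonal matrices whose $p$-th power is the identity, and put $Z=U/T$. The group $G\times T$ acts on $U$ by $(g,t)u=gut^{-1}$. We fix an equivariant cell structure on $U$ and give $Z$ the quotient structure. The following lemma is a form of Quillen's observation \cite[Section 6]{Qui71}.

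\begin{lemma}\label{lem:flag}
The augmentation $Z_+\to S^0$ is a split epimorphism in $\on{D}_b(kG)$.
\end{lemma}
\begin{proof}
Let $\mathbb T$ be the diagonal torus, and consider the bundle $\mathbb T/T\to Z\to U/\mathbb T$. The degree one characteristic classes of the $T$-bundle $U\to Z$ generate the cohomology of the fibre. Chern classes of characters of $\mathbb T$ generate that of the base. By Leray--Hirsch, $\HH^\bullet(T)\to\HH^\bullet(Z)$ is onto. The $T$-bundle is $G$-equivariant, so every class in $\HH^\bullet(Z)$ lifts to Borel cohomology. Lifting a basis, with $1$ lifted to $1$, gives an isomorphism in $\on{D}_b(kG)$ from a sum of shifts of $k$ to the cochain complex of $Z$. Now dualize.
\end{proof}

\begin{prop}\label{prop:duflot}
For every $G$-complex $Y$, the $\calS$-module $F_G(Y\wedge Z_+)$ has a finite filtration whose quotients are shifts of modules $F_E(k)$, with $E\le G$ elementary abelian.
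\end{prop}
\begin{proof}
Consider the $(G\times T)$-complex $\Omega=Y\wedge U_+$, so that $\Omega/T=Y\wedge Z_+$. Both $G$ and $T$ act freely away from the base point. If $\Omega'$ is the quotient of one invariant subcomplex of $\Omega$ by another, its chain complex is free over each factor. Inflation thus gives isomorphisms
\begin{equation}\label{eq:switch}
B_G(\Omega'/T)\cong B_{G\times T}(\Omega')\cong B_T(\Omega'/G),
\end{equation}
compatible with the long exact sequences of pairs.

The stabilizer $\Delta$ of a cell other than the base point projects isomorphically onto subgroups $E_\Delta\le G$ and $T_\Delta\le T$. In particular $E_\Delta$ is elementary abelian. Since $T$ is abelian, the normalizer of $\Delta$ is $C_G(E_\Delta)\times T$. Let $\Omega_j$ be the subcomplex formed by the base point and the cells with $|\Delta|\ge p^j$. Then $\Omega_j/\Omega_{j+1}$ is a wedge of complexes $\Omega_\Delta$, indexed by the conjugacy classes of stabilizers of order $p^j$, where all cells of $\Omega_\Delta$ have type $\Delta$. Write $\bar\Omega_\Delta=\Omega_\Delta/(G\times T)$. We claim:
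\begin{enumerate}[label=(\roman*)]
\item the spectral sequence of the skeleton filtration converging to $B_T(\Omega_\Delta/G)$ degenerates at the second page;
\item the map $B_T(\Omega_{j+1}/G)\to B_T(\Omega_j/G)$ is injective.
\end{enumerate}

Translations of $T/T_\Delta$ act trivially on $B_T((T/T_\Delta)_+)=\HH^\bullet(T_\Delta)$. So the second page in (i) is $\tilde\HH_\bullet(\bar\Omega_\Delta)\otimes\HH^\bullet(T_\Delta)$. The differentials are $\HH^\bullet(T)$-linear, and $d^l$ lowers the cohomological degree of the second factor by $l-1$. For $l\ge2$ it therefore vanishes on $\tilde\HH_\bullet(\bar\Omega_\Delta)\otimes\HH^0(T_\Delta)$. This row generates the page, since $\HH^\bullet(T)\to\HH^\bullet(T_\Delta)$ is onto. This proves (i).

For (ii), let $|\Delta|=p^j$, and let $T'\le T$ have order greater than $p^j$. Choose a character of $T$ which is trivial on $T_\Delta$ but not on $T'$. Its first Chern class acts nilpotently on $B_T(\Omega_\Delta/G)$ and injectively on $\HH^\bullet(T')$. So every $\HH^\bullet(T)$-linear map $B_T(\Omega_\Delta/G)\to\HH^\bullet(T')$ is zero. By (i), $B_T(\Omega_{j+1}/G)$ has a finite filtration by shifts of such modules $\HH^\bullet(T')$. Hence the connecting map of the pair $(\Omega_j/G,\Omega_{j+1}/G)$ is zero, proving (ii).

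By \eqref{eq:switch}, statements (i) and (ii) hold with $B_G(-/T)$ in place of $B_T(-/G)$. By Corollary \ref{cor:principle}, they hold for $F_G(-/T)$. So $F_G(Y\wedge Z_+)$ is filtered by the modules $F_G(\Omega_\Delta/T)$, and each of these is filtered by the columns of the second page of its skeleton spectral sequence.

It remains to compute that page. Put $E=E_\Delta$, and choose in each orbit of cells of $\Omega_\Delta$ a cell with stabilizer exactly $\Delta$. The first page is then a sum of copies of $F_G((G/E)_+)\cong F_E(k)$. By the description of the normalizer of $\Delta$, the entries of $d^1$ are linear combinations of maps induced by $xE\mapsto xgE$ with $g\in C_G(E)$. These maps are the identity on $B_G((G/E)_+)=\HH^\bullet(E)$, hence on $F_G((G/E)_+)$ by Corollary \ref{cor:principle}. So the second page is $\tilde\HH_\bullet(\bar\Omega_\Delta)\otimes_kF_E(k)$ as an $\calS$-module.
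\end{proof}

\begin{theorem}\label{thm:free}
If $G$ has $p$-rank $e$, then $F_G(Y)$ is $e$-good for every $G$-complex $Y$.
\end{theorem}
\begin{proof}
Let $J$ be the mapping cone of $Z_+\to S^0$. By Lemma \ref{lem:flag}, the inclusion $Y\to Y\wedge J$ is zero in $\on{D}_b(kG)$. By Corollary \ref{cor:principle} it induces zero on $F_G$, so we have an exact sequence
\[0\to F_G(Y\wedge J)[-1]\to F_G(Y\wedge Z_+)\to F_G(Y)\to0.\]
Splicing these sequences for $Y$, $Y\wedge J$, $Y\wedge J\wedge J,\dots$ resolves $F_G(Y)$ by the modules $F_G(Y\wedge J^{\wedge n}\wedge Z_+)[-n]$. These are $e$-good by Propositions \ref{prop:elab} and \ref{prop:duflot}. Lemma \ref{lem:good}(b) completes the proof.
\end{proof}

\section{Vanishing and bounds on generators}

From now on $G$ is any finite group, of sectional $p$-rank $r$.

\begin{theorem}\label{thm:main}
For every cellular $D\in\catK(G)$, the $\calS$-module $A_G(D)$ is $r$-good. In particular, it is finitely generated and $\reg A_G(D)\le r$.
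\end{theorem}
\begin{proof}
Restriction and transfer make $A_G(D)$ a direct summand of $A_P(\Res^G_PD)$. The latter is $r$-good by Corollary \ref{cor:filtration}, Theorem \ref{thm:free} and Lemma \ref{lem:good}(a), since each $\Weyl PH$ has $p$-rank at most $r$. Now apply Lemma \ref{lem:good}(a) and (c).
\end{proof}

\subsection{Generators, relations and dimensions}

\begin{corollary}\label{cor:bounds}
If $r\ge1$, the graded-commutative algebra $A_G$ has a presentation with generators of weight at most $r$ and relations of weight at most $2r$.
\end{corollary}
\begin{proof}
By \eqref{eq:reg}, the $\calS$-module $A_G$ has generators $1=g_0,g_1,\dots,g_l$ of weight at most $r$ and relations of weight at most $r+1$. As algebra generators take $g_1,\dots,g_l$ and the variables of $\calS$. As relations take the module relations, together with one expression of each $g_ig_j$ as an $\calS$-linear combination of $g_0,\dots,g_l$. The algebra so presented is spanned over $\calS$ by the $g_i$, and the module relations hold in it. So it maps isomorphically onto $A_G$.
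\end{proof}

\begin{corollary}\label{cor:regular}
Let $G$ be a nontrivial $p$-group. Then $\tH(G)$ is generated by sections of spheres $S^V$, where $V\subseteq\R G$ is a sum of at most $r$ nontrivial irreducible representations.
\end{corollary}
\begin{proof}
Write $L_i=S^{V_i}$ with $V_i$ irreducible. Let $\ell_i$ be the dimension of $V_i$ over $\on{End}_{\R G}(V_i)$, which is also its multiplicity in $\R G$. Fixed subspaces are subspaces over this division ring, so $h_{L_i}$ takes at most $\ell_i+1$ values. For each value $d$, add up the fundamental cycles of the distinct $d$-dimensional spheres $S^{V_i^H}$. If $p$ is odd, orient them by an invariant complex structure on $V_i$. This gives a section of $L_i$, and $\F^H$ sends it to a fundamental class whenever $h_{L_i}(H)=d$. So we may choose $\Sigma_i$ with $|\Sigma_i|\le\ell_i+1$.

Fix all coordinates of $q$ except $q_i$. The resulting slice of $\tH(G)$ is a finitely generated $k[\Sigma_i]$-module. By Theorem \ref{thm:main}, its local cohomology lies in twists $q_i\le-1$. So it has regularity at most $\ell_i$, and is generated in twists $q_i\le\ell_i$. Since $\ell_i\ge1$, every indecomposable element of $\tH(G)$ has $q_i\le\ell_i$ for all $i$. It has $|q|\le r$ by Corollary \ref{cor:bounds}.
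\end{proof}

Passing to the cohomological open \cite[Theorem B(c)]{Mil25}, one recovers for $p$-groups Symonds' bound $|G|-1$ on the degrees of generators of $\HH^\bullet(G)$ \cite[Proposition 0.3]{Sym10}.

\begin{corollary}\label{cor:hilbert}
For cellular $D$, the function $q\mapsto\dim_k\Gamma_G(D\otimes L^q)$ on $\N^m$ is a polynomial of total degree at most $r$.
\end{corollary}
\begin{proof}
Fix all coordinates but $q_i$. The Hilbert function and the Hilbert polynomial of the resulting $k[\Sigma_i]$-module differ by the Euler characteristic of its local cohomology \cite[Section 4.4]{BH98}, which vanishes for $q_i\ge0$. So our function is polynomial of degree less than $|\Sigma_i|$ in each variable $q_i$ separately. By interpolation it is a polynomial, say of total degree $d$. As it is non-negative, its sum over $|q|\le n$ grows like $n^{d+m}$. Thus $d+m=\dim A_G(D)\le r+m$.
\end{proof}

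\subsection{Sheaf cohomology on the Balmer spectrum}
Take $m=1$ and $L_1=S^{\mathbb CG}$, so that $A_G$ is the reduced twisted cohomology ring. By \cite[Theorem A]{GM26}, the comparison map is a homeomorphism from $\Spc(\catK(G))$ onto $\on{Proj}A_G$, the space of bihomogeneous primes that do not contain all elements of positive twist. It identifies the locus $\open(f)$ where a section $f$ is invertible with the principal open defined by $f$.

\begin{theorem}\label{thm:sheaf}
If $D$ is cellular, then $\Gamma_G(D)\to\HH^0(\Spc(\catK(G)),\calH^\bullet(D))$ is an isomorphism, and $\calH^\bullet(D)$ has no higher cohomology.
\end{theorem}
\begin{proof}
The sets $\open(f)$, for $f$ homogeneous of positive twist, form a basis of quasi-compact opens that is closed under intersection. Central localization (see \cite[Section 3]{Bal10} and \cite[Section 5]{Mil25}) gives
\[\Hom^\bullet_{\catK(G)|_{\open(f)}}(k,D)=A_G(D)[f^{-1}]_0.\]
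If $\open(f)$ is the union of finitely many $\open(g_j)$, then the $g_j$ generate the unit ideal of $A_G[f^{-1}]$. The corresponding augmented \v Cech complex is therefore exact. By Cartan's criterion, $\calH^\bullet(D)$ has sections $A_G(D)[f^{-1}]_0$ on $\open(f)$ and no higher cohomology there.

By \eqref{eq:koszul}, the sets $\open(f)$ with $f\in\Sigma_1$ cover the spectrum, so their \v Cech complex computes the cohomology of $\calH^\bullet(D)$. Augmented by $\Gamma_G(D)$, this complex is $(\check C_1\otimes A_G(D))_0$. It is exact by Theorem \ref{thm:main}.
\end{proof}

\section{Sharpness of the bounds}

\subsection{The exact value of the regularity}
Put $\mathbf 1=(1,\dots,1)$ and $L=L^{\mathbf 1}=L_1\otimes\dots\otimes L_m$. We find local cohomology in twist $-\mathbf 1$ by means of a ghost lemma.

\begin{lemma}\label{lem:ghost}
Let $D_0\to D_1\to\dots\to D_e\to k$ be morphisms in $\catK(G)$, of which the first $e$ induce zero on $A_G(-)$. If the composite induces a nonzero map $\Gamma_G(D_0\otimes L^{-1})\to\Gamma_G(L^{-1})$, then $\HH^{j+m}_\m(A_G)_{-\mathbf 1}\ne0$ for some $j\ge e$.
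\end{lemma}
\begin{proof}
Represent each $f\in\Sigma_i$ by a chain map $k\to L_i[-s]$. Let $k[f^{-1}]$ be the colimit of the complexes $L_i[-s]^{\otimes n}$ along $f$. Let $K_i$ be the double complex obtained from $\bigotimes_{f\in\Sigma_i}(k\to k[f^{-1}])$ by removing the initial term $k$, with columns numbered from $0$. By \eqref{eq:koszul}, the cone of $k\to\on{Tot}K_i$ is a filtered colimit of contractible complexes. So for every $D\in\catK(G)$, the double complex
\[(D\otimes L^{-1}\otimes K_1\otimes\dots\otimes K_m)^G\]
has total homology $\Gamma_G(D\otimes L^{-1})$. Its columns give a finite decreasing filtration $\on{Fil}^\bullet$ of this group and a spectral sequence, both natural in $D$.

Column $j$ of the first page is the sum of the groups $A_G(D)[f^{-1}\mid f\in\Theta]_{-\mathbf 1}$, where $\Theta$ runs over the sets of $j+m$ variables that meet every $\Sigma_i$. A set $\Theta$ missing some $\Sigma_i$ would contribute zero, since $A_G(D)$ has twists in $\N^m$. Hence column $j$ of the second page is $\HH^{j+m}_\m(A_G(D))_{-\mathbf 1}$.

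A morphism inducing zero on $A_G(-)$ is zero on the first page, so it maps $\on{Fil}^j$ into $\on{Fil}^{j+1}$. The hypothesis thus gives $\on{Fil}^e\Gamma_G(L^{-1})\ne0$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:lower}
Suppose that $h_L(K)>h_L(H)$ for all $p$-subgroups $K<H$. If $p=2$ and $r=1$, suppose also that $h_L$ is even. Then $\HH^{r+m}_\m(A_G)_{-\mathbf 1}\ne0$, and $\reg A_G=r$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main} it suffices to prove the first assertion. We begin by reducing to groups of $p$-rank $r$. Choose a $p$-subgroup $H$ of maximal order such that $W=\Weyl GH$ has $p$-rank $r$, and take $P,Q$ as in Lemma \ref{lem:lift}. By that lemma, the image of $\Psi^H\colon A_G\to A_W$ contains $\tr_Q^WF_Q(k)$. Since $\tr_Q^W$ is onto, the cokernel of $\Psi^H$ is a quotient of $A_Q/F_Q(k)$.

By Corollary \ref{cor:filtration}, $A_Q/F_Q(k)$ is filtered by the free parts for the groups $\Weyl Q{(K/H)}$ with $K>H$. Such a group embeds in $\Weyl GK$, so it has $p$-rank less than $r$. By Theorem \ref{thm:free}, the cokernel of $\Psi^H$ has dimension less than $r+m$. Its kernel has dimension at most $r+m$. Hence $\HH^{r+m}_\m(A_G)\to\HH^{r+m}_\m(A_W)$ is onto. The hypotheses pass to $W$, so we may assume that $G$ has $p$-rank $r$.

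Write $\Res^G_PL=S^V$ and $d=\dim V$. We claim that $V^K$ has codimension at least $2$ for every subgroup $K\le P$ of order $p$. This is clear if $h_L$ is even, and vacuous if $r=0$. Otherwise $p=2$ and $r\ge2$, so $K$ lies in a Klein four-subgroup of $P$. Since $h_L$ is strictly decreasing, all three nontrivial characters of that subgroup occur in $V$. Two of them are nontrivial on $K$, which proves the claim.

The chain modules of $S^V$ in degrees $d$ and $d-1$ are therefore free over $P$. So the fundamental cycle has the form $\tr_1^Pz$, and $z$ is a cycle in the complex of coinvariants. In other words, the norm map $\HH_d(L_P)\to\HH_d(L)$ is onto. Since $G$ acts trivially on $\HH_d(L)$ and $[G:P]$ is prime to $p$, the norm map $\HH_d(L_G)\to\HH_d(L)$ is onto as well. Its dual is the transfer $\Gamma_1(L^{-1})\to\Gamma_G(L^{-1})$. Thus the augmentation $kG\to k$ induces a nonzero map on $\Gamma_G(-\otimes L^{-1})$.

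Choose elementary abelian subgroups $1=E_0<E_1<\dots<E_r$, and factor the augmentation as
\[k[G/E_0]\to k[G/E_1]\to\dots\to k[G/E_r]\to k.\]
On $A_G(-)$, the $j$-th arrow induces the map $A_{E_j}((E_j/E_{j-1})_+)\to A_{E_j}(S^0)$. We check that it is zero on the summand of each isotropy type $K\le E_j$. If $K\not\le E_{j-1}$, the source summand is zero. If $K\le E_{j-1}$, the map of $K$-fixed points induces on $B_{E_j/K}$ the transfer $\HH^\bullet(E_{j-1}/K)\to\HH^\bullet(E_j/K)$. This transfer vanishes because restriction is onto, and we conclude by Proposition \ref{prop:split}(a) and Corollary \ref{cor:principle}.

Lemma \ref{lem:ghost} now gives $\HH^{j+m}_\m(A_G)_{-\mathbf 1}\ne0$ for some $j\ge r$. Since $\dim A_G\le r+m$, we have $j=r$.
\end{proof}

\begin{corollary}\label{cor:exact}
The reduced twisted cohomology ring of every finite group has regularity $r$. So does $\tH(G)$ for every $p$-group $G\ne C_2$.
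\end{corollary}
\begin{proof}
For the reduced ring, $h_L(H)=2[G:H]$ is even and strictly decreasing. For $\tH(G)$, the function $[G:H]-1$ is a positive combination of the decreasing functions $h_{L_i}$, so $h_L$ is again strictly decreasing. Theorem \ref{thm:lower} therefore applies, except to $\tH(G)$ for a cyclic $2$-group $G$. If such a group has order at least $4$, the faithful irreducible endotrivial $kG\to kG\to k$ has a nonzero section of degree $1$, while its forerunners have degrees $0$ and $2$. So $\tH(G)$ needs a module generator of weight one over the forerunners, and its regularity is $1$.
\end{proof}

The exception is necessary: $\tH(C_2)=k[a,b]$ has regularity $0$.

\subsection{Generators and relations of extremal weight}
The following family extends Miller's example $C_4\times C_2$ \cite[Section 7]{Mil25}.

\begin{theorem}\label{thm:sharp}
Let $r\ge2$ and $G=C_{p^2}\times C_p^{r-1}$. A minimal presentation of $\tH(G)$ has a generator of weight $r$ and a relation of weight $2r$.
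\end{theorem}
\begin{proof}
Let $\chi,\epsilon_2,\dots,\epsilon_r$ be a basis of the character group, with $\chi$ of order $p^2$ and the $\epsilon_i$ of order $p$. Put $\chi_1=\chi$ and $\chi_i=\chi\epsilon_i$. These characters have distinct kernels $K_i$, so their spheres are distinct irreducible endotrivials
\[L_i=\big(k[G/K_i]\to k[G/K_i]\to k\big),\qquad1\le i\le r.\]
Here the boundary of a $2$-cell is the difference of two $1$-cells. Any $t\ge1$ of the $\chi_i$ generate a group of order $p^{t+1}$, so their common kernel has index $p^{t+1}$ in $G$. Since $|G|=p^{r+1}$, a product cell of $D=L_1\otimes\dots\otimes L_r$ is free if and only if none of its factors is the $0$-cell.

For an invariant $r$-chain of $D$, let $\lambda$ be the sum of the coefficients of its free orbit sums. The boundary of a non-free cell contains no free cells. The free part of the boundary of a free $(r+1)$-cell is a difference of two cells. So $\lambda$ vanishes on boundaries of invariant chains. There are no free cells below degree $r$, so the orbit sum $z$ of a free $r$-cell is a cycle, by the proof of Proposition \ref{prop:split}(a). It has $\lambda(z)=1$.

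Now split $\{1,\dots,r\}$ into two nonempty sets, of sizes $t$ and $r-t$. Let $x$ and $y$ be orbit sums in the two corresponding tensor products, of total degree $r$. The chain $x\otimes y$ involves free cells only if $x$ and $y$ are both orbit sums of products of $1$-cells. In that case it is, up to sign, a sum of $p^{t+1}p^{r-t+1}=p|G|$ free cells, hence of $p$ free orbit sums. So $\lambda(x\otimes y)=0$ in all cases. Thus $z$ is an indecomposable element of weight $r$.

If $p=2$, put $z'=z$. If $p$ is odd, let $z'$ be the element obtained by the same construction with $\epsilon_r^{-1}$ in place of $\epsilon_r$; its twist differs from that of $z$. Choose a minimal homogeneous generating set containing $z$ and $z'$. Let $\Lambda$ be the free graded-commutative algebra on this set (the polynomial algebra if $p=2$), and let $\mathfrak a\subseteq\Lambda_+^2$ be the kernel of $\Lambda\to\tH(G)$.

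By Theorem \ref{thm:main} and \eqref{eq:reg}, we have $zz'\in\m\tH(G)$. So $\mathfrak a$ contains an element $zz'-\sum_jf_jy_j$, with $f_j$ of weight $1$ and $y_j$ of weight $2r-1$. As $2r-1>r$, each $y_j$ lies in $\Lambda_+^2$. The element is therefore congruent to the nonzero monomial $zz'$ modulo $\Lambda_+^3$. In particular it does not lie in $\Lambda_+\mathfrak a$, so it is a minimal relation of weight $2r$.
\end{proof}

\end{document}
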